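# Vanishing discount without convexity: almost sure selection and algebraic counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solutions of the discounted Hamilton–Jacobi equation converge as the discount vanishes if the Hamiltonian is convex. Ziliotto showed that they may diverge otherwise. We prove that for every continuous coercive Hamiltonian, in every dimension, they converge for almost every potential, and we identify the limit. "Almost every" cannot be replaced by "Baire generic". We also settle the real-analytic case: convergence always holds in dimension one, and it fails in every higher dimension, for an explicit quasiconvex polynomial Hamiltonian. Finally, we construct a semi-algebraic stochastic game with no limit value, which answers a question of Bolte, Gaubert and Vigeral.

## 1. Introduction

Let $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$, and let $\|\cdot\|$ be the sup norm. Throughout, $H\in C(\mathbb T^n\times\mathbb R^n)$ is coercive: $H(x,p)\to\infty$ as $|p|\to\infty$, uniformly in $x$. Solutions are viscosity solutions.

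For each potential $V\in C(\mathbb T^n)$ there is a unique constant $c(V)$ for which

$$H(x,Du)+V(x)=c(V) \tag{1.1}$$

has solutions [LPV]. We call them *critical solutions*. The discounted equation

$$\lambda u_\lambda+H(x,Du_\lambda)+V(x)=c(V) \tag{1.2}$$

satisfies the comparison principle and has a unique solution. The family $(u_\lambda)_{0<\lambda\le1}$ is bounded, equi-Lipschitz and continuous in $\lambda$. Its limit points as $\lambda\to0$ are critical solutions. The *selection problem* asks whether the whole family converges, and to which solution.

### Previous results

Davini, Fathi, Iturriaga and Zavidovique [DFIZ] proved convergence when $H$ is convex in $p$, and characterized the limit by Mather measures. The extensions to second-order equations [IMT] and to nonlinear discounts [NZ] also assume convexity.

Without convexity, Gomes, Mitake and Tran [GMT] proved convergence in special cases. The main ones are Hamiltonians for which $e^{\lambda_0H}$ is convex for some $\lambda_0>0$, and one-dimensional multi-well Hamiltonians with a potential of small oscillation. They left large oscillations open. Ziliotto [Z1] then constructed a continuous Hamiltonian on the circle for which $u_\lambda$ diverges. To my knowledge, no convergence theorem was known for general nonconvex $H$.

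Ziliotto's Hamiltonian has infinitely many corners. It comes from a stochastic game in which an action set contains a translated geometric sequence, so the oscillation is written into the data. It is natural to expect that tame data, such as analytic or semi-algebraic data, prevent oscillation.

For games, this is true when the state and action sets are finite [BK]. Bolte, Gaubert and Vigeral [BGV] proved it for games with finitely many states whose transitions are separable and definable in an o-minimal structure. They "strongly suspect" that definability alone suffices. They also describe as "fully open" whether every definable game has a Shapley operator definable in some o-minimal structure. The counterexamples with finitely many states in [Vi, Z2] are not definable.

### New results

A *random potential* is an almost surely uniformly convergent series

$$V=V_0+\sum_{k\ge1}\xi_k\phi_k .$$

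Here $V_0\in C(\mathbb T^n)$ is arbitrary, the $\phi_k$ span a dense subspace of $C(\mathbb T^n)$, and the $\xi_k$ are independent real random variables with densities. This covers all nondegenerate Gaussian measures on $C^r(\mathbb T^n)$. It also covers arbitrarily small real-analytic perturbations of $V_0$ by random Fourier series.

Call a potential $V$ *regular* if the solution of (1.1) is unique up to constants and $c:C(\mathbb T^n)\to\mathbb R$ is Gâteaux differentiable at $V$.

**Theorem A (almost sure selection).** *Let $H$ be any continuous coercive Hamiltonian on $\mathbb T^n\times\mathbb R^n$.*

1. *Every random potential is almost surely regular.*
2. *If $V$ is regular, the derivative of $c$ at $V$ is a probability measure $\mu_V$. As $\lambda\to0$, $u_\lambda$ converges uniformly to the unique critical solution $u$ with $\int u\,d\mu_V=0$.*

For convex superlinear $H$, $\mu_V$ is the projected Mather measure, and this is the selection rule of [DFIZ]. So that rule holds almost surely with no structural hypothesis on $H$. The measure-theoretic formulation is essential.

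**Theorem B (generic divergence).** *There is a Lipschitz, coercive, quasiconvex $h:\mathbb R\to\mathbb R$ with the following property. For $H(x,p)=h(p)$ and every $r\in\{0,1,\dots,\infty\}$, the family $u_\lambda$ diverges for all $V$ in a residual subset of $\{V\in C^r(\mathbb T^1):\|V\|<1/2\}$.*

The next two theorems settle the analytic case. In both, the potential is absorbed into $H$.

**Theorem C (dimension one).** *Let $n=1$. Suppose that $H$ is real-analytic or, more generally, that its graph over each rectangle $[0,2\pi]\times[-R,R]$ is subanalytic. Then $u_\lambda$ converges uniformly.*

For analytic data, this gives convergence in the large-oscillation case left open in [GMT].

On $\mathbb T^2\times\mathbb R^2$, put

$$H_*=S^3+(\sin^2x_1+1-\cos x_2)^2\,S,\qquad S=(p_1+\sin x_1)^2+p_2^2-1 .$$

This coercive Hamiltonian is a polynomial in $p$, $\sin x_i$ and $\cos x_i$. Its sublevel sets in $p$ are discs, so it is quasiconvex.

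**Theorem D (polynomial counterexample).** *Let $H(x,p)=H_*(x,p+\omega)$ with $|\omega|=1$. For almost every $\omega$, the set of limit points of $u_\lambda$ is*

$$\{\cos x_1+\kappa:\ -1\le\kappa\le0\}.$$

*This holds in particular if $\omega_1/\omega_2=\tanh1$. The family also diverges if $\omega_1/\omega_2=(\sqrt{N^2+4}-N)/2$ for a sufficiently large odd integer $N$.*

Adding $p_3^2+\dots+p_n^2$ to $S$ gives the same solutions on $\mathbb T^n$, and hence counterexamples for all $n\ge2$.

**Theorem E (semi-algebraic games).** *There is a zero-sum stochastic game with four states, action sets $[0,1]^2$ and $[0,\frac14]$, payoffs depending only on the state, and continuous semi-algebraic transitions, whose discounted values do not converge. Its Shapley operator is not definable in any o-minimal structure.*

The proof of Theorem B uses Theorem A. The other proofs are independent of one another.

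## 2. Proof of Theorem A

We replace convex duality by properties of the function $V\mapsto c(V)$. Step 1 follows the idea of the classical proof, due to Zarantonello and Zajíček, that monotone operators are single-valued almost everywhere. Baire-generic uniqueness was known for Tonelli Hamiltonians, as a consequence of [Ma], and for ergodic games with finitely many states [Ho].

**Lemma 2.1.** *Let $u,\tilde u$ be critical solutions for $V,\tilde V$. There are a maximum point $x$ and a minimum point $y$ of $\tilde u-u$ such that*

$$(\tilde V-V)(x)\le c(\tilde V)-c(V)\le(\tilde V-V)(y).$$

*Proof.* Let $(x_\varepsilon,y_\varepsilon)$ maximize $\tilde u(x)-u(y)-|x-y|^2/2\varepsilon$. The vectors $p_\varepsilon=(x_\varepsilon-y_\varepsilon)/\varepsilon$ are bounded, because $\tilde u$ is Lipschitz. The viscosity inequalities read

$$H(x_\varepsilon,p_\varepsilon)+\tilde V(x_\varepsilon)\le c(\tilde V),\qquad H(y_\varepsilon,p_\varepsilon)+V(y_\varepsilon)\ge c(V).$$

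Along a subsequence, $p_\varepsilon$ converges and $x_\varepsilon,y_\varepsilon$ tend to a common maximum point $x$ of $\tilde u-u$. Subtracting gives the first inequality. The second follows by symmetry. ∎

In particular, $c$ is nondecreasing and 1-Lipschitz, and $c(V+t)=c(V)+t$ for constants $t$.

**Step 1: almost sure uniqueness.** Let $\mathcal Q$ be the rational span of the $\phi_k$. It is countable and dense. Take $f,g\in\mathcal Q$ such that $e=f-g$ has oscillation $d=\max e-\min e>0$.

Let $N_{f,g}$ be the set of potentials that have one critical solution within $d/10$ of $f$ and one within $d/10$ of $g$. By density, every potential for which uniqueness fails lies in one of these countably many sets. We claim that

$$td/5\le\operatorname{osc}(\tilde V-V-te)\qquad\text{for all }V,\tilde V\in N_{f,g},\ t\ge0. \tag{2.1}$$

Choose a critical solution $\tilde u$ for $\tilde V$ near $f$, and a critical solution $u$ for $V$ near $g$. Then $\|\tilde u-u-e\|\le d/5$. The points of Lemma 2.1 therefore satisfy

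$$e(x)\ge\max e-2d/5,\qquad e(y)\le\min e+2d/5,$$

so $e(x)-e(y)\ge d/5$. With $W=\tilde V-V-te$, the lemma gives $t(e(x)-e(y))\le W(y)-W(x)$. This proves (2.1).

Inequality (2.1) passes to the closure $\overline N_{f,g}$. Hence this closed set meets each line parallel to $e$ at most once.

Write $e=\sum_{k\le m}q_k\phi_k$ and condition on $(\xi_k)_{k>m}$. The set of $(\xi_1,\dots,\xi_m)$ for which $V\in\overline N_{f,g}$ is closed and meets each line of direction $q$ at most once. It is therefore Lebesgue null. Since $(\xi_1,\dots,\xi_m)$ has a conditional density, $\mathbb P(V\in\overline N_{f,g})=0$.

**Step 2: almost sure differentiability.** Condition again on $(\xi_k)_{k>m}$. Then $c(V)$ is a Lipschitz function of $(\xi_1,\dots,\xi_m)$. Apply Rademacher's theorem for every $m$. We obtain that, almost surely, the limit

$$\mu(f)=\lim_{t\to0}\frac{c(V+tf)-c(V)}t$$

exists for all $f\in\mathcal Q$ and is additive on $\mathcal Q$. This event is Borel, since $c$ is continuous and $\mathcal Q$ is countable.

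The difference quotients are 1-Lipschitz in $f$. So the limit exists for every $f\in C(\mathbb T^n)$. It is additive and continuous, hence linear. This proves part 1.

**Step 3: selection.** Let $V$ be regular. The derivative $\mu_V$ is a positive functional with $\mu_V(1)=1$, so it is a probability measure.

Equation (1.2) says that $u_\lambda$ is a critical solution for the potential $V+\lambda u_\lambda$, and that

$$c(V+\lambda u_\lambda)=c(V).$$

Suppose that $\lambda_j\to0$ and $u_{\lambda_j}\to u$. Since $c$ is 1-Lipschitz,

$$\frac{|c(V+\lambda_ju)-c(V)|}{\lambda_j}\le\|u-u_{\lambda_j}\|\longrightarrow0 .$$

Thus $\int u\,d\mu_V=0$. Exactly one critical solution has this property, so the precompact family $u_\lambda$ converges to it. ∎

*Remark.* If the $\phi_k$ are smooth, each $\overline N_{f,g}\cap C^r$ is closed and nowhere dense in $C^r$. So uniqueness up to constants is also Baire generic, for every $H$. What fails generically in Theorem B is the differentiability of $c$.

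## 3. Proof of Theorem B

Let $\mathcal X$ be the set of $g\in C([-2,2])$ such that $g(s)-s$ is nondecreasing and $|g(0)|<1/2$. It is a separable Baire space. For $g\in\mathcal X$, set

$$h_g(p)=\min_{|s|\le2}\,\bigl(s+|p-g(s)|\bigr).$$

This function equals $g^{-1}$ on $[g(-2),g(2)]$. It has slope $-1$ to the left of that interval and slope $1$ to the right. So it is 1-Lipschitz, coercive and quasiconvex, and $\|h_g-h_{\tilde g}\|\le\|g-\tilde g\|$.

Fix $r$ and let $\mathcal V=\{V\in C^r:\|V\|<1/2\}$. For $(g,V)\in\mathcal X\times\mathcal V$, the equation

$$\int_{\mathbb T^1}g(c-V)\,dx=0 \tag{3.1}$$

has a unique root $c\in(-1,1)$. The periodic function $U(x)=\int_0^xg(c-V)$ solves $h_g(U')+V=c$, so $c$ is the critical value. Any critical solution $u$ satisfies $u'\le U'$ a.e., so $u-U$ is constant.

The objects $c$, $U$ and, by comparison, each $u_\lambda$ depend continuously on $(g,V)$. If $g\in C^1$, implicit differentiation of (3.1) shows that $V$ is regular, with $\mu_V$ proportional to $g'(c-V)\,dx$. Theorem A then gives

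$$u_\lambda\to U-\int U\,d\mu_V. \tag{3.2}$$

Define subsets of $\mathcal X\times\mathcal V$ by

$$O=\{U(\operatorname{argmax}V)\cap U(\operatorname{argmin}V)=\emptyset\},$$

$$O_j^\pm=\{\text{for some }\lambda<1/j,\ \ |u_\lambda|<1/j\text{ on }\operatorname{argmax}(\pm V)\}.$$

They are open, by upper semicontinuity of the argmax. To prove that they are dense, it suffices to approximate pairs in which $g\in C^1$ and $V$ is smooth with a unique maximum point $x^+$ and a unique minimum point $x^-$.

*Density of $O$.* Suppose $U(x^+)=U(x^-)$. Add to $V$ a small nonnegative bump supported inside one of the two open arcs between $x^+$ and $x^-$. The extremal points do not change, and $c$ strictly increases. The integral of $g(c-V)$ over the other arc then becomes nonzero.

*Density of $O_j^\pm$.* Let $\chi\ge0$ be continuous, equal to 1 on $[-1,1]$, and supported in $[-2,2]$. Define $g_\varepsilon$ by

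$$g_\varepsilon'(s)=g'(s)+\varepsilon^{-3/4}\chi\!\left(\frac{s-c+V(x^\pm)}{\varepsilon}\right),\qquad\int g_\varepsilon(c-V)\,dx=0 .$$

Then $\|g_\varepsilon-g\|=O(\varepsilon^{1/4})$. For small $\varepsilon$ we have $g_\varepsilon\in\mathcal X$, with the same critical value $c$.

The set $\{|V-V(x^\pm)|\le\varepsilon\}$ has length at least a constant times $\varepsilon^{1/2}$. So the measures $\mu_V$ associated with $g_\varepsilon$ converge to $\delta_{x^\pm}$. By (3.2), $\lim_{\lambda\to0}u_\lambda(x^\pm)$ tends to 0 with $\varepsilon$. Hence $(g_\varepsilon,V)\in O_j^\pm$ for small $\varepsilon$.

Now let $(g,V)$ lie in $O$ and in every $O_j^\pm$. If $u_\lambda$ converged, its limit $U+\kappa$ would vanish on both $\operatorname{argmax}V$ and $\operatorname{argmin}V$. This contradicts the definition of $O$. So divergence is residual in $\mathcal X\times\mathcal V$.

By the Kuratowski–Ulam theorem, for a residual set of $g$, divergence is residual in $\mathcal V$. Intersect these sets of $g$ over the countably many values of $r$, and take $h=h_g$ for any $g$ in the intersection. ∎

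## 4. Proof of Theorem C

We use the following published facts.

* The globally subanalytic sets form an o-minimal structure, contained in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$ [DM]. In each structure, definable sets are stable under Boolean operations and projections, and they admit cell decompositions. Definable subsets of $\mathbb R$ are finite unions of points and intervals. Bounded definable functions of one variable have one-sided limits.
* The integral of a bounded globally subanalytic function over a bounded interval is definable in $\mathbb R_{\mathrm{an,exp}}$, as a function of the endpoints and of any parameters [CLR, CM].

We do not claim that $u_\lambda$ is definable. Instead, we replace the discount term by a fixed trigonometric polynomial.

**Step 1: reduction.** Normalize the critical value to 0. Choose $\Lambda\ge1$ with $H>1$ for $|p|\ge\Lambda$. Let $\bar u=\lim u_{\lambda_j}$ be a limit point. It is $\Lambda$-Lipschitz.

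Fix $\varepsilon>0$, a trigonometric polynomial $f$ with $\|f-\bar u\|<\varepsilon$, and a finite $\varepsilon$-dense set $X\subset[0,2\pi]$. For $\lambda$ below some $\lambda_0$, the closed sets

$$Z_\lambda(x)=\{p:\ H(x,p)+\lambda(f(x)-\varepsilon)\le0\}$$

lie in $[-\Lambda,\Lambda]$. Call $\lambda\in(0,\lambda_0)$ *good* if some Lipschitz periodic function $w$ satisfies

$$D^+w(x)\subset Z_\lambda(x)\quad\text{for all }x \tag{4.1}$$

and $|w-f|\le\varepsilon$ on $X$. Here $D^+$ is the superdifferential. Taking $w=u_{\lambda_j}$ shows that $\lambda_j$ is good for large $j$.

If $\lambda$ is good, then $w$ is $\Lambda$-Lipschitz, so $\|w-\bar u\|\le4\Lambda\varepsilon$. Consequently, in the viscosity sense,

$$\lambda w+H(x,w')\le\lambda(w-f+\varepsilon)\le6\Lambda\varepsilon\lambda .$$

Comparison gives $u_\lambda\ge\bar u-10\Lambda\varepsilon$.

We show below that, after decreasing $\lambda_0$, the set of good $\lambda$ is definable in $\mathbb R_{\mathrm{an,exp}}$. It accumulates at 0, so it then contains an interval $(0,\lambda_1)$. As $\varepsilon$ is arbitrary, every limit point of $u_\lambda$ is at least $\bar u$. As $\bar u$ was an arbitrary limit point, the theorem follows.

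**Step 2: bands.** Apply cell decomposition to the globally subanalytic set $\{(\lambda,x,p):p\in Z_\lambda(x)\}$, with $x\in[0,2\pi]$. After decreasing $\lambda_0$, we obtain continuous globally subanalytic functions

$$0=\zeta_0(\lambda)<\dots<\zeta_J(\lambda)=2\pi,$$

which include the points of $X$. On each cell $\zeta_{j-1}(\lambda)<x<\zeta_j(\lambda)$, we have

$$Z_\lambda(x)=\bigcup_{k=1}^{K_j}[\alpha_{jk},\beta_{jk}],\qquad\alpha_{j1}\le\beta_{j1}<\alpha_{j2}\le\dots\le\beta_{jK_j}.$$

The endpoints of these *bands* are continuous globally subanalytic functions of $(\lambda,x)$.

For fixed $\lambda$, a *pattern* consists of:

* a subdivision $0=t_0<\dots<t_N=2\pi$ containing every $\zeta_j(\lambda)$, with $N\le\sum_jK_j$;
* a choice of one band $[\alpha^i,\beta^i]$ over each interval $(t_{i-1},t_i)$.

A Lipschitz periodic function $w$ *follows* the pattern if $w'\in[\alpha^i,\beta^i]$ a.e. on each $(t_{i-1},t_i)$.

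**Step 3: every $w$ satisfying (4.1) follows a pattern.** Work on $I=(\zeta_{j-1},\zeta_j)$ and drop the index $j$. For $1\le k<K$, let $G_k$ be a primitive of $(\beta_k+\alpha_{k+1})/2$. By (4.1), $w-G_k$ has no local maximum in $I$. It is therefore decreasing up to some $y_k\in\bar I$ and increasing afterwards.

Since $w'\in Z_\lambda$ a.e., we get $w'\le\beta_k$ a.e. to the left of $y_k$, and $w'\ge\alpha_{k+1}$ a.e. to the right. This forces $y_k\le y_{k+1}$. Let $y_0,y_K$ be the endpoints of $I$. Then $w'\in[\alpha_k,\beta_k]$ a.e. on $(y_{k-1},y_k)$, as required.

**Step 4: the junction condition.** Let $w$ follow a pattern. Inside each interval, $D^+w(x)$ lies in the chosen band, by continuity of its endpoints. So (4.1) holds there.

Consider a point $t_i$, identifying $t_0$ with $t_N$. Let $[\alpha^-,\beta^-]$ and $[\alpha^+,\beta^+]$ be the limits at $t_i$ of the bands on its left and right. Both lie in $Z_\lambda(t_i)$, by continuity of $H$.

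The set $D^+w(t_i)$ is the interval from the upper right Dini derivative to the lower left Dini derivative. With the convention $[a,b]=\emptyset$ for $a>b$, this gives

$$[\beta^+,\alpha^-]\ \subset\ D^+w(t_i)\ \subset\ [\alpha^+,\beta^+]\cup[\beta^+,\alpha^-]\cup[\alpha^-,\beta^-].$$

So $w$ satisfies (4.1) if and only if

$$[\beta^+,\alpha^-]\subset Z_\lambda(t_i)\quad\text{at every }t_i. \tag{4.2}$$

This condition depends only on the pattern.

**Step 5: definability.** By Steps 3 and 4, $\lambda$ is good if and only if there are a pattern satisfying (4.2) and numbers $w_0,\dots,w_N$ such that

$$w_N=w_0,\qquad\int_{t_{i-1}}^{t_i}\alpha^i\,dx\le w_i-w_{i-1}\le\int_{t_{i-1}}^{t_i}\beta^i\,dx,\qquad|w_i-f(t_i)|\le\varepsilon\ \text{ if }t_i\in X .$$

For the "if" direction, take $w'$ to be a suitable convex combination of $\alpha^i$ and $\beta^i$ on each interval.

There are finitely many choices of $N$ and of the band labels. For each choice, these conditions on $(\lambda,t_i,w_i)$ are definable in $\mathbb R_{\mathrm{an,exp}}$. Projecting onto $\lambda$ completes the proof. ∎

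## 5. Proof of Theorem D

The mechanism resembles the divergence of time averages for irrational flows with two stopping points [AG]. Closed geodesics that approximate the direction $\omega$ sometimes join two distinguished points and sometimes do not. The two cases select different constants.

### 5.1 Preliminaries

Put $a(x)=(\sin^2x_1+1-\cos x_2)^2$ and $\psi(x)=-\cos x_1$. The zeros of $a$ are $A=(0,0)$ and $B=(\pi,0)$, and $\psi(A)=-1$, $\psi(B)=1$. The translation $\tau x=x+(\pi,0)$ preserves $a$ and changes the sign of $\psi$.

In this section, $c$ and $C$ denote positive absolute constants. With $d=\operatorname{dist}(\cdot,\{A,B\})$, we have $cd^4\le a\le Cd^4$ and $|Da|\le Cd^3$.

The function $-\psi$ solves $H(x,Du)=0$, so the critical value is 0. Write

$$\lambda=\ell^6,\qquad w_\lambda=u_\lambda+\psi,\qquad\rho=\ell+d.$$

Let $R(x,t)$ be the real root of $R^3+a(x)R=\ell^6t$. It is continuous, and it is odd and strictly increasing in $t$. Equation (1.2) and its sub- and supersolution inequalities are equivalent to those of

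$$|Dw+\omega|^2-1=R(x,\psi-w). \tag{5.1}$$

Comparison with constants gives $|w_\lambda|\le1$.

For $|t|\le2$ we have $|R|\le\min(2\ell^2,2\ell^6/a)$. Also, writing $R'=R(x,t')$,

$$\ell^6(t-t')=(R-R')(a+R^2+RR'+R'^2).$$

Hence, for $-2\le t'\le t\le2$,

$$|R(x,t)|\le C\ell^6\rho^{-4},\qquad R(x,t)-R(x,t')\ge c\,(t-t')\,\ell^6\rho^{-4}. \tag{5.2}$$

Any limit point $w$ of $w_\lambda$ satisfies $|Dw+\omega|=1$ a.e. Integrating the square gives $\int|Dw|^2=0$, so $w$ is constant.

Integrating (5.1) gives $\int R(x,\psi-w_\lambda)\,dx\ge0$, whereas $\int R(x,\psi)\,dx=0$ by symmetry. So $\min w_\lambda\le0$. We conclude:

$$\text{every limit point of }w_\lambda\text{ is a constant in }[-1,0]. \tag{5.3}$$

Assume from now on that $\omega$ has irrational slope. For a primitive vector $m\in\mathbb Z^2$, put

$$L=|m|,\qquad e=m/L,\qquad\theta=|e-\omega|,\qquad\eta=\theta L^2 .$$

Let $\gamma_x$ be the closed geodesic $s\mapsto x+se$, $0\le s\le T=2\pi L$.

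Given $P\in\mathbb T^2$, the lifts of $\gamma_x$ are lines at signed distances $z+2\pi j/L$, $j\in\mathbb Z$, from a lift of $P$. Here $z=\det(e,x-P)$. Work in the fundamental square centred at $P$ and extend each segment to a full line. This gives, for $\sigma\ge0$,

$$\int_{\gamma_x}(\sigma+\operatorname{dist}(\cdot,P))^{-4}\,ds\le C\sum_{j\in\mathbb Z}(\sigma+|z+2\pi j/L|)^{-3}.$$

We need two consequences:

$$I(x):=\int_{\gamma_x}\rho^{-4}\,ds\le C\ell^{-3}\qquad\text{if }\ell L\le1, \tag{5.4}$$

$$\int_{\gamma_A}\operatorname{dist}(\cdot,B)^{-4}\,ds\le CL^3\qquad\text{if }m_2\text{ is odd}. \tag{5.5}$$

For (5.5), note that $z$ is then an odd multiple of $\pi/L$.

### 5.2 The two regimes

**Proposition 5.1.** *For each $\delta\in(0,\frac12)$ there is $\eta_0>0$, independent of $\omega$ and $m$, such that the following hold when $\eta\le\eta_0$.*

1. *If $m_2$ is odd and $\ell=\eta^{1/3}/L$, then $\min w_\lambda\le-1+\delta$.*
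2. *If $m_2$ is even and $\ell=\eta^{1/2}/L$, then $w_\lambda\ge-2\delta$.*

*Proof of 1.* Suppose $w_\lambda>-1+\delta$ everywhere, and put $r(x)=R(x,\psi(x)+1-\delta)$. By (5.1), $q=Dw_\lambda+\omega$ satisfies $|q|^2\le1+r$ a.e. Since $2e\cdot q\le|q|^2+1$ and $2-2e\cdot\omega=\theta^2$, we get

$$2e\cdot Dw_\lambda\le r+\theta^2\quad\text{a.e.}$$

Integration along $\gamma_x$ gives

$$0\le\int_{\gamma_x}r\,ds+2\pi L\theta^2$$

for almost every $x$. By continuity of $r$, this holds for every $x$. Take $x=A$.

On a disc about $A$ whose radius depends only on $\delta$, we have $\psi+1-\delta\le-\delta/2$, so $r<0$ there. For small $\eta_0$, this disc contains the initial segment of $\gamma_A$ of length $\ell$. On that segment, (5.2) gives $r\le-c\delta\ell^2$. Outside the disc, (5.2) gives

$$r\le C_\delta\,\ell^6\bigl(1+\operatorname{dist}(\cdot,B)^{-4}\bigr).$$

Using (5.5) and enlarging $C_\delta$, we obtain

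$$c\delta\ell^3\le C_\delta\,\ell^6L^3+2\pi L\theta^2=(C_\delta+2\pi)\,\eta\,\ell^3 .$$

This is false for small $\eta_0$.

*Proof of 2.* Here $\theta=\ell^2$ and $\ell L=\sqrt\eta$, which we may assume is at most $1/2$. We construct a smooth subsolution. Put

$$r(x)=R(x,\psi(x)+\delta),\qquad\bar r(x)=\frac1T\int_{\gamma_x}r\,ds .$$

Since $m_2$ is even and $m_1$ is odd, $\gamma_x(s+T/2)=\tau\gamma_x(s)$. By (5.2),

$$r+r\circ\tau=R(\cdot,\psi+\delta)-R(\cdot,\psi-\delta)\ge c\delta\ell^6\rho^{-4}.$$

Therefore

$$\bar r(x)\ge c\delta\,\ell^6I(x)/L. \tag{5.6}$$

Next, $a+3r^2\ge c\rho^4$. Where $d\ge\ell$, this follows from $a\ge cd^4$. Where $d<\ell$, we have $|\psi+\delta|\ge1/4$, so (5.2) gives $|r|\ge c\ell^2$. By the implicit function theorem, $r$ is smooth, and

$$|Dr|=\frac{|\ell^6D\psi-rDa|}{a+3r^2}\le C\ell^6\rho^{-5}\le C\ell^5\rho^{-4}.$$

Define the periodic function

$$\chi(x)=\frac1{2T}\int_0^Ts\,r(x+se)\,ds .$$

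Integration by parts gives $2e\cdot D\chi=r-\bar r$. By the bound on $Dr$ and (5.4),

$$|D\chi(x)|\le C\ell^5I(x)\le C\ell^2 .$$

Combining these facts with (5.6),

$$
\begin{aligned}
|D\chi+\omega|^2-1&\le r-\bar r+(2\theta+|D\chi|)\,|D\chi|\\
&\le r-\frac{\ell^6I}{L}\,\bigl(c\delta-C\sqrt\eta\bigr).
\end{aligned}
$$

For small $\eta_0$ this is at most $r$.

The function $\underline w=\chi-\max\chi-\delta$ is at most $-\delta$, so $r\le R(x,\psi-\underline w)$. Hence $\underline w$ is a subsolution of (5.1). Comparison gives $w_\lambda\ge-\delta-C\ell^2$, which is at least $-2\delta$ for small $\eta_0$. ∎

### 5.3 Choice of the direction

Let $\alpha=\omega_1/\omega_2=[b_0;b_1,b_2,\dots]$, with convergents $p_k/q_k$. Take $m=\pm(p_k,q_k)$, with the sign of $\omega_2$.

We have $|\alpha-p_k/q_k|<1/(b_{k+1}q_k^2)$, and the map $t\mapsto(t,1)/\sqrt{1+t^2}$ is 1-Lipschitz. Therefore

$$\eta\le\frac{1+(|\alpha|+1)^2}{b_{k+1}} .$$

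If $b_{k+2}$ is odd, then $q_{k+2}\equiv q_{k+1}+q_k\pmod 2$. Consecutive denominators are coprime, so both parities then occur among $q_k,q_{k+1},q_{k+2}$.

Suppose that, for every $N$, the expansion contains infinitely many blocks of three consecutive odd partial quotients, all at least $N$. This holds for almost every $\alpha$, by ergodicity of the Gauss map. It also holds for $\tanh1=[0;1,3,5,7,\dots]$.

Then, for every $\delta$, both parts of Proposition 5.1 apply along sequences with $L\to\infty$, and hence with $\lambda\to0$. Together with (5.3), this gives

$$\liminf_{\lambda\to0}w_\lambda(A)=-1,\qquad\limsup_{\lambda\to0}w_\lambda(A)=0 .$$

By continuity in $\lambda$, every constant in $[-1,0]$ is a limit point of $w_\lambda$.

Finally, let $\alpha=(\sqrt{N^2+4}-N)/2=[0;N,N,\dots]$ with $N$ odd. Then $\eta\le5/N$ for all convergents, and both parities occur infinitely often. For large $N$, Proposition 5.1 with $\delta=1/4$ gives $\liminf w_\lambda(A)\le-3/4$ and $\limsup w_\lambda(A)\ge-1/2$. ∎

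## 6. Proof of Theorem E

We start from the four-state construction of Vigeral and Ziliotto [Vi, Z2], in the form presented in [Re, §2.2]. There, oscillation comes from restricting one player to a geometric sequence of actions. Here that player may use a whole interval. The opponent enforces the restriction through a semi-algebraic family of tests.

### The game

The states are $0,1,0^*,1^*$, and the starred states are absorbing. The payoff is 0 in states $0,0^*$ and 1 in states $1,1^*$. At each stage the maximizer chooses $(x,z)\in[0,1]^2$ and, simultaneously, the minimizer chooses $y\in[0,\frac14]$. Mixed actions are allowed, as in [BGV]. Put

$$\varphi(x,y)=\max\{0,\ \min(x-y,\ 4y-x)\}.$$

This function is positively homogeneous of degree one and vanishes unless $y<x<4y$. The transitions are:

| From | To | Probability |
|---|---|---|
| $0$ | $1$ | $x/4$ |
| $0$ | $0^*$ | $\bigl(x^2+\varphi(x,y)+\varphi(z,y)\bigr)/4$ |
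| $0$ | $1^*$ | $\varphi(z/4,y)/2$ |
| $1$ | $0$ | $y/4$ |
| $1$ | $1^*$ | $y^2/4$ |

With the remaining probability the state does not change. This is well defined, since $\varphi\le3y/2\le3/8$.

Let $v_\lambda$ be the value for the payoff $\lambda\sum_{k\ge1}(1-\lambda)^{k-1}g_k$, where $g_k$ is the payoff at stage $k$. We prove that

$$\limsup_{\lambda\to0}v_\lambda(0)=\tfrac12,\qquad\liminf_{\lambda\to0}v_\lambda(0)\le\tfrac49 . \tag{6.1}$$

### Shapley's equations

Write $a=v_\lambda(0)$ and $b=v_\lambda(1)$, both in $[0,1]$. Put $s=2\sqrt{\lambda/(1-\lambda)}$ and assume $s\le1/4$. Shapley's equations are

$$s^2(1-b)=\max_{0\le y\le1/4}\bigl[y(b-a)-y^2(1-b)\bigr], \tag{6.2}$$

$$s^2a=\operatorname{val}\bigl[x(b-a)-ax^2+\Theta\bigr]. \tag{6.3}$$

Here $\operatorname{val}$ is the value in mixed actions, and

$$\Theta=2(1-a)\varphi(z/4,y)-a\varphi(z,y)-a\varphi(x,y).$$

We claim that $b-a=2s(1-b)$. Taking $y=s$ in (6.2) gives $b-a\le2s(1-b)$. If the maximum is attained at some $y>0$, then

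$$y(b-a)=(s^2+y^2)(1-b)\ge2sy(1-b),$$

which is the reverse inequality. If it is attained at $y=0$, then $b=1$. The first inequality then forces $a=1$, and the claim again holds.

In particular, $0\le b-a\le2s$. Equation (6.3) becomes

$$\operatorname{val}\bigl[F(x/s)+s^{-2}\Theta\bigr]=0,\qquad F(t)=2t(1-b)-a(1+t^2). \tag{6.4}$$

Since $b\ge a$, for $t\ge0$ we have

$$F(t)\ge0\ \Longrightarrow\ a\le\frac{2t}{1+t^2}\,(1-a). \tag{6.5}$$

The action $y=0$ makes $\Theta$ vanish. So (6.4) gives $F(t)\ge0$ for some $t\ge0$, and (6.5) gives $a\le1/2$.

### The scales $s=4^{-n}$

Let the maximizer play $x=4^{-n}$. Let him choose $z=4^{k-n}$ with probability $2^{-k}$ for $1\le k<n$, and $z=1$ with the remaining probability $2^{1-n}$. For every $y\le1/4$ we have $\varphi(1,y)=0$, and so

$$\mathbb E\bigl[\varphi(x,y)+\varphi(z,y)\bigr]=\sum_{k=0}^{n-1}2^{-k}\varphi(4^{k-n},y)\le2\,\mathbb E\,\varphi(z/4,y).$$

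Since $a\le1/2$, it follows that $\mathbb E\,\Theta\ge0$ against every $y$. By (6.4), $F(1)\le0$. Thus $a\ge1-b\ge1-a-2s$, that is, $a\ge\frac12-s$. This proves the first half of (6.1).

### The scales $s=2\cdot4^{-n}$

Suppose that $n$ is large and $a>4/9$. Let the minimizer choose $y$ uniformly in $\{4^{-1},\dots,4^{-n}\}$. By homogeneity, and because $\varphi(z,1)=0$ for $z\le1$,

$$\mathbb E\,\varphi(z/4,y)=\frac1{4n}\sum_{k=0}^{n-1}\varphi(z,4^{-k})\le\tfrac14\,\mathbb E\,\varphi(z,y).$$

Since $(1-a)/2\le a$, the terms of $\mathbb E\,\Theta$ involving $z$ have a nonpositive sum. Keeping only $y=4^{-n}$ in the remaining term gives

$$\mathbb E\,\Theta\le-\frac an\,\varphi(x,4^{-n})=-\frac{as}n\,\varphi(x/s,\tfrac12).$$

By (6.4), some $t\ge0$ therefore satisfies

$$F(t)\ge\frac a{ns}\,\varphi(t,\tfrac12).$$

Now $\varphi(t,\frac12)$ is the distance from $t$ to $E=[0,\frac12]\cup[2,\infty)$. The function $F$ is 4-Lipschitz on $[\frac12,2]$, and $a/(ns)\ge4$ for large $n$. Hence $F(t')\ge0$ at a point $t'\in E$ nearest to $t$.

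On $E$ we have $2t'/(1+t'^2)\le4/5$. So (6.5) gives $a\le4/9$, a contradiction. This completes the proof of (6.1).

Finally, suppose the Shapley operator were definable in some o-minimal structure. The vector $v_\lambda$ is the unique solution of Shapley's equation, so $\lambda\mapsto v_\lambda(0)$ would be a bounded definable function. It would then have a limit at 0, contradicting (6.1). ∎

In particular, this semi-algebraic game has no uniform value.
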